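\documentclass[a4paper,11pt,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\A}{\mathcal{A}}
\begin{document}

\title{A Counting Proof of the Lower Bound on\\ Braess's Ratio for Flows Over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Macko, Larson and Steskal on congestion
games with flow over time: deleting one link from a series-parallel network
with $n$ nodes can reduce the maximum equilibrium latency by a factor
arbitrarily close to $n-1$. The original proof follows the equilibrium through
its phases. Ours does not determine the equilibrium. We bound the time at which
each link can first deliver flow to the sink, and then count how much flow is
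still in the network at a single moment. This yields an explicit lower bound on
the latency for all admissible capacities, from which the theorem follows.
\end{abstract}

\section{Introduction}

When the users of a network choose their routes selfishly, closing a link may
benefit all of them. This is Braess's paradox \cite{Braess}, and the largest
factor that can be gained by closing links is called Braess's ratio. Both are
well understood in Wardrop's model of static flows \cite{Wardrop}. There, the
ratio is at most $\lfloor n/2\rfloor$ on networks with $n$ nodes
\cite{Roughgarden}, and the paradox never occurs on series-parallel networks
\cite{Milchtaich}.

Static flows cannot describe how congestion builds up. Koch and Skutella
\cite{KS} studied selfish routing for flows over time, using Vickrey's
deterministic queues \cite{Vickrey}; see also Cominetti, Correa and Larr\'e
\cite{CCL}. Macko, Larson and Steskal \cite{MLS} discovered that both of the
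static results fail in this model. Their main quantitative theorem states that a
certain series-parallel network $M_n$ with $n$ nodes has instances with Braess's
ratio arbitrarily close to $n-1$.

Their proof is an induction on $n$. It orders the times at which new paths come
into use, computes how the supply splits in each of the resulting phases, and
sums the changes of the first queue over all phases. This shows that the first
queue never drains, so that the rest of the network behaves like an instance on
$M_{n-1}$.

We are not aware of another proof of this bound. Related paradoxes have since
been found for atomic players \cite{SST} and for queues with spillback
\cite{IS}, and Chen, Deng and Wang \cite{CDW} have proved the conjecture of
\cite{MLS} on which topologies admit the paradox. Cominetti, Correa and Olver
\cite{CCO} showed that the eventual waiting times of an equilibrium solve a
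linear program, but this does not determine the latency on $M_n$. The links
leaving the source have total capacity equal to the supply, so adding a constant
to their waiting times gives another optimal solution; see \cite{DPRS} for more
on this degeneracy.

In this paper we turn the lack of spare capacity into a proof. A slow link stays
idle until the queues on the fast route are long enough, and the throughput lost
in the meantime is never recovered. The losses add up to a backlog, and a large
backlog forces a large latency. We need only an \emph{upper} bound on the
queues, which follows from the capacities alone. In particular, we never compute
a flow rate, and it does not matter whether a queue drains.

The instances and the link to be deleted are those of \cite{MLS}. The thresholds
$\sigma_k-T$ below also appear there, as the exact times $\mu_k$ at which links
come into use. Passing from backlog to latency is the idea of Little's law
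\cite{Little}, and latency is also compared with queued volume in
\cite{CCO,CCOo}. Our contribution is to replace the analysis of the equilibrium
by one count. We treat the lower bound theorem of \cite{MLS}, not its results on
transposes and topological minors.

\bigskip
Section~\ref{sec:model} fixes the model and the notation. In
Section~\ref{sec:bound} we prove the lower bound and derive its consequences.

\section{The Model}
\label{sec:model}

We use the model of \cite{KS}. An instance consists of a directed graph $G$ with
a source $s$ and a sink $t$, a \emph{capacity} $c_e>0$ and a \emph{free flow
transit time} $\tau_e\geq0$ for each link $e$, and a \emph{supply} $d>0$. The
network is empty at time $0$. From then on, flow enters at $s$ at rate $d$ and
is conserved at all nodes other than $t$. Statements about rates are meant to
hold at almost all times.

Let $F_e^+(\theta)$ and $F_e^-(\theta)$ be the amounts of flow that have entered
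and left the link $e$ by time $\theta$. They are the integrals of its inflow and
outflow rates. The \emph{queue} at the tail of $e$ has volume
$z_e(\theta)=F_e^+(\theta)-F_e^-(\theta+\tau_e)\geq0$. It releases flow at rate
at most $c_e$, and at rate exactly $c_e$ while it is nonempty. Hence
\begin{equation}\label{eq:queue}
z_e'(\theta)=
\begin{cases}
(F_e^+)'(\theta)-c_e & \text{if } z_e(\theta)>0,\\
0 & \text{if } z_e(\theta)=0,
\end{cases}
\end{equation}
where the second case holds because a zero of $z_e$ is a minimum. A particle
that enters $e$ at time $\theta$ has \emph{waiting time}
$q_e(\theta)=z_e(\theta)/c_e$ and leaves at time $\theta+q_e(\theta)+\tau_e$.
Links are FIFO, that is,
$F_e^-(\theta+q_e(\theta)+\tau_e)=F_e^+(\theta)$.

In a \emph{Nash flow}, particles travel only along currently shortest
$s$-$t$-paths. No particle can then improve on the remaining part of its path,
which gives the form of the condition that we use:
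\begin{quote}
(N)\quad Flow enters a link $e=vw$ at time $\theta$ only if $e$ is the first
link of a fastest route to $t$ for a particle that is at $v$ at time $\theta$.
\end{quote}
Nash flows exist \cite{KS,CCL}. Our bounds hold for every Nash flow, so we need
no uniqueness result.

The \emph{latency} of a particle is the time it takes to get from $s$ to $t$,
and the \emph{social cost} of a flow is the supremum of these latencies. Let
$\Gamma(\theta)$ be the amount of flow that has reached $t$ by time $\theta$. If
the social cost is $L<\infty$, then all flow supplied by time $\theta-L$ has
arrived by time $\theta$, so
\begin{equation}\label{eq:little}
\Gamma(\theta)\geq d\,(\theta-L)\qquad\text{for all }\theta\geq0.
\end{equation}

For a fixed instance on $G$ and a subgraph $H$ containing an $s$-$t$-path, let
$\SC(H)$ be the social cost of the worst Nash flow of the instance restricted to
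$H$. \emph{Braess's ratio} of the instance is $\max_H\SC(G)/\SC(H)$, and the
instance \emph{admits Braess's paradox} if this ratio exceeds $1$. The ratio of
a class of instances is the supremum over its members.

\section{Lower Bound on Braess's Ratio}
\label{sec:bound}

Let $n\geq3$. The network $M_n$ of \cite{MLS}, drawn in Fig.~\ref{fig:Mn}, has
nodes $s=v_1,v_2,\dots,v_n=t$ and links $e_k=v_kv_{k+1}$ and $f_k=v_kt$ for
$1\leq k\leq n-1$. Given $T>0$ and $\alpha_0>\alpha_1>\dots>\alpha_{n-1}>0$, the
instance $\A_n$ on $M_n$ has supply $d=\alpha_0$ and
\[
\tau_{e_k}=0,\qquad c_{e_k}=\alpha_k,\qquad \tau_{f_k}=T,\qquad
c_{f_k}=
\begin{cases}
\alpha_{k-1}-\alpha_k & \text{if } k\leq n-2,\\
\alpha_{n-2} & \text{if } k=n-1.
\end{cases}
\]
Note that, for $k\leq n-1$, \emph{flow reaches $v_k$ at rate at most
$\alpha_{k-1}$}, since it comes either from the supply or from the link
$e_{k-1}$.

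\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,dot/.style={circle,fill,inner sep=1.6pt}]
\node[dot,label=below:{$s=v_1$}] (a) at (0,0) {};
\node[dot,label=below:{$v_2$}] (b) at (2,0) {};
\node[dot,label=below:{$v_3$}] (c) at (4,0) {};
\node[dot,label=below:{$v_{n-1}$}] (m) at (7,0) {};
\node[dot,label=below right:{$v_n=t$}] (t) at (9,0) {};
\draw[->] (a) -- node[below] {$e_1$} (b);
\draw[->] (b) -- node[below] {$e_2$} (c);
\draw[->,dotted,thick] (c) -- (m);
\draw[->] (m) -- node[below] {$e_{n-1}$} (t);
\draw[->] (a) to[bend left=70] node[pos=0.25,above left] {$f_1$} (t);
\draw[->] (b) to[bend left=62] node[pos=0.25,above left] {$f_2$} (t);
\draw[->] (c) to[bend left=54] node[pos=0.25,above left] {$f_3$} (t);
\draw[->] (m) to[bend left=40] node[pos=0.3,above left] {$f_{n-1}$} (t);
\end{tikzpicture}
\caption{The network $M_n$.}
\label{fig:Mn}
\end{figure}

We will see that $f_k$ delivers no flow to the sink before the time
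\[
\sigma_k=\frac{\alpha_{k-1}}{\alpha_{k-1}-\alpha_{n-1}}\cdot T .
\]
These times satisfy $T<\sigma_1<\dots<\sigma_{n-1}$. The share of the supply
that $f_k$ should eventually carry is $\alpha_{k-1}-\alpha_k$, so its late start
should leave a backlog of $(\alpha_{k-1}-\alpha_k)\sigma_k$. The first lemma
confirms that these backlogs add up.

\begin{lemma}\label{lem:count}
Every Nash flow of $\A_n$ has social cost at least $B/\alpha_0$, where
\[
B=\sum_{k=1}^{n-1}(\alpha_{k-1}-\alpha_k)\,\sigma_k .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:queue}, the queue of $e_k$ grows at rate at most
$\alpha_{k-1}-\alpha_k$. So a particle that enters $e_k$ at time $\theta$ leaves
it by time
$\theta+\theta(\alpha_{k-1}-\alpha_k)/\alpha_k=\theta\alpha_{k-1}/\alpha_k$.
These factors telescope: a particle that starts along $e_k\dots e_{n-1}$ at time
$\theta$ reaches $t$ by time $\theta\alpha_{k-1}/\alpha_{n-1}$. The inequality
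$\theta+T\leq\theta\alpha_{k-1}/\alpha_{n-1}$ is equivalent to
$\theta+T\geq\sigma_k$. Therefore,
\begin{equation}\label{eq:late}
\text{if the path $e_k\dots e_{n-1}$, entered at time $\theta$, takes time at
least $T$, then }\theta+T\geq\sigma_k .
\end{equation}
By (N), no flow enters $f_k$ before time $\sigma_k-T$, and so none leaves it
before time $\sigma_k$.

We may assume that the social cost $L$ is finite. The links into $t$ other than
$f_{n-1}$ have total capacity $\alpha_0-\alpha_{n-2}+\alpha_{n-1}<\alpha_0$, so
\eqref{eq:little} forces some flow to use $f_{n-1}$. By (N), there is a time
$\theta$ with $q_{e_{n-1}}(\theta)\geq T$. By \eqref{eq:late}, we have
$\theta+T\geq\sigma_{n-1}\geq\sigma_k$ for all $k$.

Now we count the flow that has reached $t$ by time $\theta+T$. Each link $f_k$
with $k\leq n-2$ has delivered at most
$(\alpha_{k-1}-\alpha_k)(\theta+T-\sigma_k)$. The links $e_{n-1}$ and $f_{n-1}$
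both take time at least $T$ when entered at time $\theta$. By FIFO, they have
delivered only flow that reached $v_{n-1}$ by time $\theta$, and there is at
most $\alpha_{n-2}\theta$ of it. Since
$\alpha_{n-2}T=(\alpha_{n-2}-\alpha_{n-1})\sigma_{n-1}$, we get
\begin{equation}\label{eq:count}
\Gamma(\theta+T)
\;\leq\;\alpha_{n-2}\theta+\sum_{k=1}^{n-2}(\alpha_{k-1}-\alpha_k)(\theta+T-\sigma_k)
\;=\;\alpha_0(\theta+T)-B .
\end{equation}
Comparing this with \eqref{eq:little} gives $\alpha_0L\geq B$.\qed
\end{proof}

Let $H$ be the network $M_n$ without the link $e_{n-1}$. Every path to the sink
in $H$ has free flow transit time $T$. We check that the particles also avoid
all waiting.

\begin{lemma}\label{lem:sub}
In every Nash flow on $H$, all queues stay empty. Hence $\SC(H)=T$.
\end{lemma}

\begin{proof}
Otherwise, take the largest $k$ such that $e_k$ or $f_k$ ever has a nonempty
queue. The inflow of $f_{n-1}$ never exceeds its capacity $\alpha_{n-2}$, so
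$k\leq n-2$. There is no waiting from $v_{k+1}$ onwards. So a particle at $v_k$
needs time $T+q_{e_k}$ to reach $t$ via $e_k$, and time $T+q_{f_k}$ via $f_k$.

Apply \eqref{eq:queue} to $z=z_{e_k}+z_{f_k}$. When both queues are nonempty,
$z'\leq\alpha_{k-1}-c_{e_k}-c_{f_k}=0$. When exactly one is nonempty, it
receives no inflow by (N), so $z'<0$. When both are empty, $z'=0$. As $z(0)=0$,
the function $z$ vanishes identically, contrary to the choice of $k$.\qed
\end{proof}

It remains to choose the capacities so that each term of $B/\alpha_0$ is close
to $T$. The capacities of \cite{MLS} do this.

\begin{theorem}[Macko, Larson and Steskal]\label{thm:main}
Let $n\geq3$ and $\varepsilon>0$. Take $\alpha_k=1+\delta^{j+k}$ for
$0\leq k\leq n-1$, where $j\geq1$, $0<\delta<1$ and $\delta\leq\varepsilon/2$.
Then the instance $\A_n$ satisfies
\[
\SC(M_n)>(1-\varepsilon)(n-1)\,\SC(H).
\]
\end{theorem}

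\begin{proof}
We have $\alpha_{k-1}-\alpha_k=(1-\delta)\delta^{j+k-1}$ and
$\alpha_{k-1}-\alpha_{n-1}<\delta^{j+k-1}$. So the $k$th term of $B/\alpha_0$ is
\[
\frac{\alpha_{k-1}}{\alpha_0}\cdot
\frac{\alpha_{k-1}-\alpha_k}{\alpha_{k-1}-\alpha_{n-1}}\cdot T
\;>\;\frac{1-\delta}{1+\delta}\cdot T\;>\;(1-2\delta)\,T .
\]
There are $n-1$ terms, and Lemmas~\ref{lem:count} and~\ref{lem:sub} give the
claim.\qed
\end{proof}

\begin{corollary}[Lower bound on Braess's ratio]
For $n\geq3$, the class of games with flow over time on $n$ nodes has Braess's
ratio at least $n-1$.
\end{corollary}

\begin{corollary}[The paradox on series-parallel networks]
For $n\geq3$, the instance $\A_n$ admits Braess's paradox for every choice of
$\alpha_0>\dots>\alpha_{n-1}>0$, whereas no instance of Wardrop's model on $M_n$
admits it.
\end{corollary}

\begin{proof}
The last term of $B$ is $\alpha_{n-2}T$. Since $\sigma_k>T$, the other terms sum
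to more than $(\alpha_0-\alpha_{n-2})T$. Hence $B/\alpha_0>T=\SC(H)$. The
network $M_n$ is series-parallel, and such networks do not admit the paradox in
Wardrop's model \cite{Milchtaich}.\qed
\end{proof}

The bound $B/\alpha_0$ does not change when all the $\alpha_k$ are multiplied by
a common factor. Taking $\delta$ rational and $j$ integral, we therefore get the
same lower bound with integer capacities.

Although the theorem does not require it, the count also recovers the main lemma
of \cite{MLS}, which bounds the latency of \emph{every} late particle. Put
$b(y)=\alpha_0y-\Gamma(y)$ and $\Delta=\alpha_{n-2}-\alpha_{n-1}$. By
\eqref{eq:count}, we have $b\geq B$ on the closed set
$S=\{\theta+T\mid q_{e_{n-1}}(\theta)\geq T\}$. The link $f_{n-1}$ never has a
queue, so by (N) it delivers flow only at times in $S$. Thus $b'\geq\Delta$
outside $S$, and $b(y)\geq\min\{B,\Delta y\}$ for all $y\geq0$. In a Nash flow,
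the particle that enters at time $\theta$ arrives at a time $y\geq\theta$ with
$\Gamma(y)=\alpha_0\theta$ \cite{KS}. Its latency is therefore
\[
y-\theta=b(y)/\alpha_0\geq\min\{B,\Delta\theta\}/\alpha_0 .
\]
With the capacities of Theorem~\ref{thm:main}, $\delta<1/(2n)$ and
$\theta>T/\delta^{j+n}$, we have $\Delta\theta/\alpha_0>(1-2\delta)T/\delta^2$.
So the latency exceeds $(1-2\delta)(n-1)T$, which slightly improves the bound
$(1-2n\delta)(n-1)T$ of \cite{MLS}.

\section{Conclusion}

We have derived the lower bound $n-1$ on Braess's ratio from the flow that is
still in the network at one moment, without following the equilibrium over time.
The count works because the network has a cut with no spare capacity. Can the
same method bound the maximum latency in other networks whose supply equals
their minimum cut, where the linear program of \cite{CCO} does not determine it?

Our argument gives only lower bounds, and it leaves untouched the question of
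\cite{MLS} about an upper bound on Braess's ratio. Is $n-1$ the largest ratio
possible on extension-parallel networks such as $M_n$?

\begin{thebibliography}{99}

\bibitem{Braess}
D.~Braess. \"Uber ein Paradoxon aus der Verkehrsplanung.
\emph{Unternehmensforschung}, 12:258--268, 1968.

\bibitem{CDW}
X.~Chen, X.~Deng, and C.~Wang. Network topology that excludes Braess's paradox
and maintains monotonicity in flows over time. arXiv:2609.32738, 2026.

\bibitem{CCL}
R.~Cominetti, J.~Correa, and O.~Larr\'e. Dynamic equilibria in fluid queueing
networks. \emph{Operations Research}, 63(1):21--34, 2015.

\bibitem{CCO}
R.~Cominetti, J.~Correa, and N.~Olver. Long-term behavior of dynamic equilibria
in fluid queuing networks. \emph{Operations Research}, 70(1):516--526, 2022.

\bibitem{CCOo}
J.~Correa, A.~Cristi, and T.~Oosterwijk. On the price of anarchy for flows over
time. \emph{Mathematics of Operations Research}, 47(2), 2022.

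\bibitem{DPRS}
N.~Dahlmeier, P.~Paschmanns, L.~Ritter, and R.~Skorupinski. Optimizing the
steady-state travel time of Nash flows over time with capacity increases.
arXiv:2611.12486, 2026.

\bibitem{IS}
J.~Israel and L.~Sering. The impact of spillback on the price of anarchy for
flows over time. arXiv:2007.04218, 2020.

\bibitem{KS}
R.~Koch and M.~Skutella. Nash equilibria and the price of anarchy for flows over
time. \emph{Theory of Computing Systems}, 49(1):71--97, 2011.

\bibitem{Little}
J.~D.~C. Little. A proof for the queuing formula: $L=\lambda W$.
\emph{Operations Research}, 9(3):383--387, 1961.

\bibitem{MLS}
M.~Macko, K.~Larson, and \v{L}.~Steskal. Braess's paradox for flows over time.
\emph{Theory of Computing Systems}, 53(1):86--106, 2013. arXiv:1007.4864, 2010.

\bibitem{Milchtaich}
I.~Milchtaich. Network topology and the efficiency of equilibrium.
\emph{Games and Economic Behavior}, 57(2):321--346, 2006.

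\bibitem{Roughgarden}
T.~Roughgarden. On the severity of Braess's paradox: Designing networks for
selfish users is hard. \emph{Journal of Computer and System Sciences},
72(5):922--953, 2006.

\bibitem{SST}
M.~Scarsini, M.~Schr\"oder, and T.~Tomala. Dynamic atomic congestion games with
seasonal flows. \emph{Operations Research}, 66(2):327--339, 2018.

\bibitem{Vickrey}
W.~S. Vickrey. Congestion theory and transport investment.
\emph{American Economic Review}, 59(2):251--260, 1969.

\bibitem{Wardrop}
J.~G. Wardrop. Some theoretical aspects of road traffic research.
\emph{Proceedings of the Institution of Civil Engineers, Part II}, 1:325--378,
1952.

\end{thebibliography}
\end{document}
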